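\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathbf b}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Law of Large Numbers for Branching Brownian Motion\\
with Absorption under a First Moment Assumption}
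\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study super-critical branching Brownian motion with a drift towards an absorbing
origin, assuming only that the offspring law has a finite mean. We prove that on survival
the empirical distribution converges almost surely to the minimal quasi-stationary
distribution. We also prove that the number of particles in any Borel set, divided by a
suitable deterministic function, converges in probability to a non-degenerate limit. The
population size converges almost surely under this normalization if and only if the integer
part of the logarithm of the size-biased offspring number has finite entropy. The
normalization can be taken to be the mean population size if and only if the $L\log L$
condition holds. This gives the exact range of validity of Kesten's strong law, which
Louidor and Saglietti proved under a second moment and Hou, Ren and Song under an
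$L\log^{7+\eps}L$ moment.
\end{abstract}

\section{Introduction and Results}

Fix $c,r>0$ and a probability measure $\mu$ on $\N_0$. We consider the following particle
system on $(0,\infty)$, started from one particle at $x>0$.
\begin{enumerate}
\item[i.] Each particle moves as a Brownian motion $X$ with drift $-c$ and is removed when
it reaches $0$.
\item[ii.] At rate $r$ a particle is replaced, at its current position, by a random number
$m$ of children with law $\mu$.
\item[iii.] All motions, lifetimes and offspring numbers are independent.
\end{enumerate}
The following notation is used throughout.
\begin{itemize}
\item $N_t$ is the point measure of the particle positions at time $t$. We write $N_t(f)$
for the integral of $f$ and $|N_t|$ for the total mass. The natural filtration is $(\F_t)$,
and $\cA:=\{|N_t|>0\text{ for all }t\}$ is the event of survival.
\item $\mu_1:=\E(m)$, $\beta:=r(\mu_1-1)$ and $\rho:=\beta-c^2/2$. Our only standing
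assumptions are
\[ \mu_1<\infty\qquad\text{and}\qquad \rho>0 . \]
\item $h(y):=ye^{cy}$ is the ground state of $X$, and $\nu(dy):=c^2ye^{-cy}dy$ is its
minimal quasi-stationary distribution.
\item $D_\infty$ is the limit of the additive martingale $D_t:=e^{-\rho t}N_t(h)/h(x)$.
\end{itemize}
The mean $\E_x|N_t|$ is of order $t^{-3/2}e^{\rho t}$. The following strong law was announced
by Kesten \cite{Kes} (for intervals) and proved by Louidor and Saglietti \cite{LS}.

\begin{theorem*}[Kesten; Louidor and Saglietti]
If $\E(m^2)<\infty$, then $D_\infty>0$ almost surely on $\cA$, and almost surely
\begin{equation}\label{e:kesten}
\lim_{t\to\infty}\frac{N_t(B)}{\E_x|N_t|}=\nu(B)D_\infty
\qquad\text{for all Borel sets $B$ with }\nu(\partial B)=0 .
\end{equation}
For each fixed Borel set $B$ the convergence holds in $L^1$.
\end{theorem*}

The weakest hypothesis under which we have found such a law in the literature is
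$\E(m\log^{7+\eps}m)<\infty$ for some $\eps>0$. It is the leading-order case of the
expansion of Hou, Ren and Song \cite[Theorem 1.1]{HRS}. Here we determine what happens for
every offspring law with finite mean.

\subsection{Main results}

The additive martingale may degenerate, so we first replace it by a multiplicative one.

\begin{proposition}\label{p:W}
There is a function $v:\R\times(0,\infty)\to(0,1)$ such that, for every $x>0$, the process
$M_t:=\prod_{y\in N_t}(1-v(t,y))$ is a martingale. The limit $W:=-\log M_\infty$ is almost
surely finite, and $\{W>0\}=\cA$ almost surely.
\end{proposition}

Almost sure convergence is governed by the quantity
\[
\cH:=\sum_{k\ge0}\pi_k\log^+\frac1{\pi_k},\qquad \pi_k:=\E\big(m;\ e^k\le m<e^{k+1}\big).
\]
Thus $\cH<\infty$ exactly when the integer part of the logarithm of the size-biased
offspring number has finite entropy.

\begin{theorem}\label{t:main}
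There is a deterministic function $a>0$, with $a(t+s)/a(t)\to e^{\rho s}$ as $t\to\infty$,
such that the following hold for every $x>0$.
\begin{enumerate}
\item[(a)] Almost surely on $\cA$, the measure $N_t/|N_t|$ converges weakly to $\nu$.
\item[(b)] For every Borel set $B$, $N_t(B)/a(t)\to\nu(B)W$ in probability. Moreover,
$\liminf_{t}|N_t|/a(t)=W$ almost surely.
\item[(c)] If $\cH<\infty$, then almost surely $N_t(B)/a(t)\to\nu(B)W$ simultaneously for
all Borel sets $B$ with $\nu(\partial B)=0$.
\item[(d)] If $\cH=\infty$, then $\limsup_t|N_t|/a(t)=\infty$ almost surely on $\cA$. In this
case no deterministic normalization makes $|N_t|$ converge almost surely to a finite limit
which is positive with positive probability.
\end{enumerate}
\end{theorem}

The condition $\E(m\log^+\log^+m)<\infty$ implies $\cH<\infty$, by Lemma \ref{l:scale}. The
two conditions are equivalent if $(\pi_k)$ is eventually non-increasing, since then
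$\pi_k=O(1/k)$. For example, let
\[ \mu(k)\asymp k^{-2}(\log k)^{-1}(\log\log k)^{-p}\qquad\text{for large }k . \]
The mean is finite for $p>1$, and the strong law holds if and only if $p>2$.

We also obtain the Kesten--Stigum criterion for this model.

\begin{corollary}\label{c:KS}
If $\E(m\log^+m)<\infty$, then $D_\infty=W/\E_xW$ and all the conclusions of the theorem of
Kesten, Louidor and Saglietti hold. If $\E(m\log^+m)=\infty$, then $|N_t|/\E_x|N_t|\to0$ in
probability.
\end{corollary}

\subsection{Motivation and related work}

For a Galton--Watson process, a finite mean always suffices for almost sure convergence
under a suitable normalization. This is the theorem of Seneta \cite{Sen} and Heyde
\cite{Hey}. Versions of it are known for classes of branching diffusions \cite{Her} and
superprocesses \cite{RSZ}. Part (d) shows that it fails for the present model, although the
branching mechanism does not depend on the position.

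For the additive martingale of a branching random walk, Biggins and Kyprianou \cite{BK}
found a normalization which works in probability without the $L\log L$ condition. In the
boundary case, A\"id\'ekon and Shi \cite{AS} proved convergence in probability and disproved
almost sure convergence. Their phenomenon is tied to the critical parameter. Ours occurs in
the whole super-critical regime and is caused by the tail of $\mu$.

General strong laws for branching Markov processes include those of Asmussen and Hering
\cite{AH}, Engl\"ander, Harris and Kyprianou \cite{EHK}, and Bansaye, Berah and Cloez
\cite{BBC}. They require $\nu(h)<\infty$, which fails here. The role of the $L\log L$
condition for the martingale $D$ itself is known; see \cite{Kyp} and the remark after
Proposition 1.1 of \cite{LS}. The content of Corollary \ref{c:KS} is the statement about
particle counts.

Several of our tools are borrowed. Obtaining the limit from a multiplicative martingale is
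the method of \cite{Hey,BK}, and truncating large offspring numbers goes back at least to
\cite{AH}. The sign-change argument in Lemma \ref{l:v} is that of McKean \cite{McK} and
Bramson \cite{Bra}. Entire solutions of the F-KPP equation on a half-line, without drift,
are studied in \cite{LLM}. The coupling by change of measure in Subsection \ref{ss:conc}
comes from \cite{ATW}. Conditioning on an intermediate time and then interpolating between
discrete times is the scheme of \cite{LS}.

\subsection{A word about the proof}

We begin with a heuristic for the entropy condition. At time $s$ there are about
$a(s)ye^{-cy}$ particles near height $y$, provided $y$ is below a certain scale $R(s)$. A
particle at height $y$ has its largest relative effect on the population size $y^2$ units of
time later. That effect is macroscopic if the particle has more than $a(s)y^2e^{-cy}$
children. The expected number of such events is of order
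$\sum_k\pi_k\int_1^{R}dy/y$, where $R$ is evaluated at the time when $a(s)\approx e^k$. The
scale $R$ is itself determined by $(\pi_k)$, and this sum is finite exactly when
$\cH<\infty$. When it diverges, the exceptional events take place at ever larger heights.
Their descendants have time to acquire the shape $\nu$, which is why (a) remains true.

In Section \ref{s:W} we construct $v$ as a solution of the F-KPP equation which is
log-concave in space. Section \ref{s:mean} studies the linear equation satisfied by $v$. It
replaces the usual first moment computations and defines $a$ and $R$. In Section
\ref{s:conc} we prove a concentration estimate on a time window ending at $t$. The window is
short enough for the fluctuations in it to be small. It is also long enough for the
particles to forget their starting positions, and this is where log-concavity is used.
Section \ref{s:as} completes the proof of the theorem, and Section \ref{s:KS} proves the
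corollary.

Constants denoted by $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on
$c,r,\mu,x$. A quantity is $O(R^{-\infty})$ if it is $O(R^{-p})$ for every $p$. We put
$\bar y:=y\vee1$, $\chi(y):=y\wedge1$ and $\hat f:=f/h$.

\section{Proof of Proposition \ref{p:W}}\label{s:W}

\subsection{The F-KPP equation and the Bessel process}

Let $\cL:=\frac12\partial_y^2-c\partial_y$ and
\[
F(u):=r\big(1-u-\E(1-u)^m\big)=u(\beta-\omega(u)),\qquad
\omega(u):=r\,\E\sum_{j=0}^{m-1}\big(1-(1-u)^j\big).
\]
Then $F\in C^1[0,1]$. The function $\omega$ is bounded, continuous, increasing and smooth in
$(0,1)$, with $\omega(0)=0$. By McKean's formula \cite{McK}, for $0\le u_0\le1$ the function
\begin{equation}\label{e:mckean}
u(\tau,y)=1-\E_y\prod_{z\in N_\tau}(1-u_0(z))
\end{equation}
is the bounded solution of $u_\tau=\cL u+F(u)$ with $u(\tau,0)=0$ and $u(0,\cdot)=u_0$.

Put $\ell(\zeta):=\omega(e^{-\zeta}\wedge1)$ and $q:=-\ell'$. We call $\int_Jq$ the
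\emph{mass} of an interval $J$. For $\zeta>0$, differentiation gives
\begin{equation}\label{e:q}
q(\zeta)=re^\zeta P\big(\mathrm{Bin}(m,e^{-\zeta})\ge2\big)
\asymp\E\big(me^{-|\zeta-\log m|};\ m\ge2\big).
\end{equation}
In particular $q(\zeta')\lesssim e^{|\zeta-\zeta'|}q(\zeta)$ for $\zeta,\zeta'>0$, and
\begin{equation}\label{e:tail}
P(m>e^\zeta)\lesssim e^{-\zeta}q(\zeta),\qquad
\big|\ell(\zeta)-r\E(m;m>e^\zeta)\big|\lesssim q(\zeta).
\end{equation}
For the second bound, note that the sum defining $\omega(u)$ is at most $m(m-1)u$ and
differs from $m$ by at most $1/u$.

Let $\bb$ be a three-dimensional Brownian motion, with $|\bb_0|=y$ under $\bP_y$. For a path
functional $\Phi$ we have the standard identity
\begin{equation}\label{e:bessel}
e^{\beta\tau}\E_y\big(\Phi(X)f(X_\tau);X_\tau>0\big)
=h(y)e^{\rho\tau}\,\bE_y\big(\Phi(|\bb|)\hat f(|\bb_\tau|)\big).
\end{equation}
We use two elementary facts about a function $G\ge0$.
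\begin{enumerate}
\item[(B1)] If $G$ is non-increasing and $V(\sigma,\cdot)$ is non-decreasing for every
$\sigma$, then $\bE_y\big(G(|\bb_\tau|)e^{-\int_0^\tau V(\sigma,|\bb_\sigma|)d\sigma}\big)$ is
non-increasing in $y$. This follows from the ordered coupling of Bessel processes.
\item[(B2)] $\bE_yG(|\bb_\tau|)\ge e^{-y^2/2\tau}\bE_0G(|\bb_\tau|)$. This follows by averaging
the Gaussian kernel over spheres.
\end{enumerate}

\subsection{A log-concave entire solution}

\begin{lemma}\label{l:v}
There are $T>0$, $v_0\in(0,1)$ and a solution $0<v<1$ of $v_s+\cL v+F(v)=0$ on
$\R\times(0,\infty)$, with $v(s,0)=0$ and $v(0,1)=v_0$, such that:
\begin{enumerate}
\item[(i)] $v$ is non-increasing in $s$ and non-decreasing in $y$, and $\hat v$ is
non-increasing in $y$;
\item[(ii)] $\log v$ is concave in $y$;
\item[(iii)] $v(s,y)\le Cv(s+1,y)$ everywhere, and $v(s+T,y)\le v(s,y)/2$ on the set
$\cS:=\{(s,y):y\ge1,\ v(s,y)\le v_0\}$.
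\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Approximating solutions.} Let $u_0$ solve $\cL u_0+F(u_0)=0$ with $u_0(0)=0$ and
$u_0'(0)=\eps$, up to the first zero $y_\eps$ of $u_0'$. Extend it by a constant beyond
$y_\eps$. The linearized equation has the solution $e^{cy}\sin(\sqrt{2\rho}\,y)$. Hence, as
$\eps\to0$, the point $y_\eps$ exists and stays bounded, and $\sup u_0\to0$. On $(0,y_\eps)$,
\[ (y^2\hat u_0')'=-2y^2(\rho-\omega(u_0))\hat u_0<0, \]
so $\hat u_0$ is non-increasing.

Let $u$ be given by \eqref{e:mckean}. It is non-decreasing in $\tau$, because $u_0$ is a
subsolution. It is non-decreasing in $y$, by translating the particle system. By the
Feynman--Kac formula with potential $\omega(u)$, together with \eqref{e:bessel} and (B1),
$\hat u$ is non-increasing in $y$.

\emph{Log-concavity.} Fix $\gamma>0$ and let $\Delta:=u_\tau-\gamma u_y$. By standard
parabolic regularity, $\Delta$ is bounded on bounded time intervals and is continuous up to
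the boundary, except at $(0,y_\eps)$. It solves $\Delta_\tau=\cL\Delta+F'(u)\Delta$. We have
$\Delta\le0$ at $y=0$, while $\Delta(0,y)$ is negative for $y<y_\eps$ and positive for
$y>y_\eps$.

Suppose that $\Delta(\tau,y_1)>0$. Started from $y_1$ and stopped at absorption, the process
\[
\Delta(\tau-\sigma,X_\sigma)\exp\int_0^\sigma F'\big(u(\tau-\sigma',X_{\sigma'})\big)d\sigma',
\qquad 0\le\sigma\le\tau,
\]
is a bounded continuous martingale. It therefore stays positive with positive probability.
Fix a path along which it does so. This path avoids $0$ and ends in $(y_\eps,\infty)$. Now
start the martingale from $y_2>y_1$ and stop it when $X$ meets the fixed path. Its final
value is positive, so $\Delta(\tau,y_2)>0$.

For $\tau>0$ we have $u_y>0$ and $u_\tau\ge0$. As $\gamma>0$ was arbitrary, we have shown
that $Q:=u_\tau/u_y$ is non-decreasing in $y$. With $p:=u_y/u$, the equation reads
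$Qp=\frac12p_y+\frac12p^2-cp+\beta-\omega(u)$. Differentiating in $y$,
\[ \tfrac12p_{yy}=(Q+c-p)p_y+Q_yp+\omega'(u)u_y\ \ge\ (Q+c-p)p_y . \]
If $p_y$ were positive at some point, it would stay positive to the right of that point. Then
$u$ would be unbounded. Hence $p_y\le0$.

\emph{Growth.} We have $\inf_{y\ge1}\bP_y(|\bb_T|\le y)\gtrsim T^{-3/2}$ for $T\ge1$. So we
can choose $T$, then $A$, and then $v_0$, such that
\[
\inf_{y\ge1}\bP_y\Big(|\bb_T|\le y,\ \sup_{[0,T]}|\bb|\le y+A\Big)\ge2e^{-\rho T/2},\qquad
\omega\big((1+A)e^{cA}v_0\big)\le\rho/2 .
\]
Let $y\ge1$ and $u(\tau+T,y)\le v_0$. By the monotonicity properties, $\omega(u)\le\rho/2$ on
$[\tau,\tau+T]\times(0,y+A]$. Restricting the Feynman--Kac formula to the event above gives
\begin{equation}\label{e:double}
\hat u(\tau+T,y)\ge2\hat u(\tau,y).
\end{equation}

\emph{The limit.} By \eqref{e:double} there is a time $\tau_\eps$ with $u(\tau_\eps,1)=v_0$.
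Since $u\le e^{\beta\tau}\sup u_0$, we have $\tau_\eps\to\infty$. By parabolic estimates,
$u(\tau_\eps-s,y)$ converges locally uniformly along a subsequence to a solution $v$
satisfying (i) and (ii). Formula \eqref{e:mckean} passes to the limit and shows that
$0<v<1$. The proof of \eqref{e:double} applies to $v$ and gives the second half of (iii).
For the first half, use $v(s,y)\le e^\beta\E_yv(s+1,X_1)$ together with
\[ v(s+1,z)\le v(s+1,y)\big(1+h(z)/h(y)\big),\qquad \E_yh(X_1)\le h(y). \qedhere \]
\end{proof}

\subsection{Strict positivity of $W$ on survival}

For $k\in\N_0$, the process $\prod_{y\in N_t}(1-v(t+k,y))$ is a bounded martingale by
\eqref{e:mckean}. Call its limit $e^{-W_k}$, so that $W_0=W$.

Considering the event that there is no branching before time $1$ and that $X_1\le y$, we get
$1-v(s,y)\ge\frac12e^{-r}(1-v(s+1,y))$. Together with Lemma \ref{l:v}(iii), this gives
\[ -\log(1-v(s,y))\le-C\log(1-v(s+1,y)). \]
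(Distinguish the cases $v(s,y)\le\frac12$ and $v(s,y)>\frac12$.) Hence
$W_{k+1}\le W_k\le CW_{k+1}$. By Lemma \ref{l:v}, $\E_xe^{-W_k}=1-v(k,x)\to1$, so $W<\infty$
almost surely.

Next, $P_y(W_k>0)=P_y(W>0)\ge v(0,y)\gtrsim\chi(y)$. Also $P_y(X_1>0)\lesssim\chi(y)$. The
branching property then yields
\[
P_x(\cA\,|\,\F_k)\le1\wedge\E_x\big(|N_{k+1}|\,\big|\,\F_k\big)
\lesssim1\wedge N_k(\chi)\lesssim P_x(W>0\,|\,\F_k).
\]
Letting $k\to\infty$ shows that $W>0$ almost surely on $\cA$. Clearly $W=0$ off $\cA$. \qed

\section{Proof of Theorem \ref{t:main} -- First Moment Estimates}\label{s:mean}

\subsection{A weighted many-to-one lemma}

Put $V:=\omega(v)$. We call $\xi:=-\log v$ the \emph{level}, and write
\[ \kappa(s):=\xi(s,1),\qquad \bar v(s,y):=v(s,\bar y),\qquad \bar\xi:=-\log\bar v . \]
By Lemma \ref{l:v}, for $\sigma,z\ge0$,
\begin{equation}\label{e:level}
\xi(s+\sigma,y)-\xi(s,y)\le C(1+\sigma),\qquad \xi(s,\bar y+z)\ge\xi(s,\bar y)-Cz,\qquad
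\bar v\lesssim v/\chi,
\end{equation}
and
\begin{equation}\label{e:level2}
\xi(s+\sigma,y)-\xi(s,y)\ge\sigma/C-C\qquad\text{for }(s,y)\in\cS .
\end{equation}
In particular $\kappa(s)\asymp 1+s$ for $s\ge0$. Define
\[
T_{s,t}f(y):=\E_y\Big(f(X_{t-s})\,e^{\int_0^{t-s}(\beta-V(s+\sigma,X_\sigma))d\sigma};\
X_{t-s}>0\Big),
\]
so that $T_{s,t}v(t,\cdot)=v(s,\cdot)$. Let $n(0,y)$ be the multiple of $ye^{-cy-y^2/2}$ with
$\int n(0,y)v(0,y)dy=1$. Define $n(t,\cdot)$ and $a(t)$ by
\[
\langle f\rangle_t:=\int n(t,y)f(y)\,dy=\int n(0,y)T_{0,t}f(y)\,dy,\qquad
a(t):=\langle1\rangle_t .
\]
Write $n(t,y)=ye^{-cy}\check n(t,y)$. By \eqref{e:bessel} and time reversal,
\begin{equation}\label{e:forward}
\check n(t,y)=e^{\rho\tau}\,\bE_y\Big(\check n(t-\tau,|\bb_\tau|)\,
e^{-\int_0^\tau V(t-\sigma,|\bb_\sigma|)d\sigma}\Big).
\end{equation}
By (B1) and (B2), $\check n(t,\cdot)$ is non-increasing and
$\check n(t,0)\lesssim\check n(t,1)$ for $t\ge1$. The proof of \eqref{e:double} also shows that
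$n(s+T,y)\ge2n(s,y)$ on $\cS$. Summing geometric series, we get for all $y,A>0$
\begin{equation}\label{e:lac}
\int_{\{s\ge1:\,(s,\bar y)\in\cS\}}n(s,y)\,\one\{n(s,\bar y)<A\}\,ds\lesssim A .
\end{equation}

The \emph{spine} $Y$ is the diffusion with transition operators
$\phi\mapsto T_{s,t}(v\phi)/v$. Its drift is $\partial_y\log v-c$. This drift is
non-increasing in $y$ and is at most $1/y$, so $Y$ is dominated by a three-dimensional Bessel
process. Unless a starting point is indicated, $Y_0$ has density $n(0,\cdot)v(0,\cdot)$. Then
$Y_t$ has density $nv=y^2\check n\hat v$.

\begin{lemma}\label{l:mto}
Let $t\ge1$ and let $\Phi\ge0$ be a functional of paths on $[1,t]$. Let $\gamma$ range over
the ancestral paths of the particles alive at time $t$. Then
\[ \E_x\Big(M_t\sum_\gamma\Phi(\gamma)\,v(t,\gamma_t)\Big)\lesssim\E\,\Phi(Y). \]
\end{lemma}

\begin{proof}
We use the spine form of the many-to-one lemma (see \cite{HR}). After extracting a factor
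$e^{\beta t}$, the marked particle moves as $X$ and branches at rate $r\mu_1$ with the
size-biased law, and its siblings start ordinary copies of the process. Remove the factor of
the marked particle from $M_t$, which only increases the left side. A sibling born at
$(s,y)$ contributes a factor of mean $1-v(s,y)$. Since $F'(v)=r(\E\,m(1-v)^{m-1}-1)$, the
resulting expectation equals
\[ \E_x\Big(\Phi(X)\,v(t,X_t)\,e^{\int_0^tF'(v(s,X_s))ds}\Big). \]
As $F'(v)\le\beta-V$, this is at most $v(0,x)\E_{0,x}\Phi(Y)$. Finally, the density of $Y_1$
started from $x$ is $\lesssim y^2e^{-y^2/4}\hat v(1,y)$, while
$\check n(1,y)\gtrsim e^{-y^2/4}$.
\end{proof}

By Proposition \ref{p:W}, $\inf_tM_t>0$ almost surely. Hence a series of sums over particles
converges almost surely whenever the corresponding bounds in Lemma \ref{l:mto} are summable.

The same applies to branching events, which we record as triples $(s,y,m)$ of time, position
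and offspring number. For a set $\cE$ of triples with $s\ge1$, put
\[ I(\cE):=\iint n(s,y)\,P\big((s,y,m)\in\cE\big)\,dy\,ds . \]
The number of branching events in $\cE$, each weighted by $M_{s-}$, has mean
$\lesssim I(\cE)$. So if $\sum_iI(\cE_i)<\infty$, then almost surely the total number of
branching events in the sets $\cE_i$, counted with multiplicity, is finite.

Call a function $f^*\ge0$ \emph{regular} if $\hat f^*$ is non-increasing and
$0<\hat f^*(0)\le C\hat f^*(1)<\infty$. The functions $\chi$ and $v(t,\cdot)$ are regular,
the latter by (B2). If $f^*$ is regular, then so is $\varphi^*(s,\cdot):=T_{s,t}f^*$,
uniformly in $s\le t$. For $t-s\ge1$ this follows from (B1) and (B2). For $t-s\le1$ it follows
from (B1) and $\bP_1(|\bb_{t-s}|\le1)\gtrsim1$. Moreover,
\[
\langle f^*\rangle_t=\int z^2\check n(s,z)\hat\varphi^*(s,z)\,dz
\ge\tfrac13\bar y^3\check n(s,\bar y)\hat\varphi^*(s,\bar y),
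\]
and therefore
\begin{equation}\label{e:point}
\varphi^*(s,y)\lesssim\frac{\langle f^*\rangle_t}{\bar y\,n(s,\bar y)} .
\end{equation}

\begin{lemma}\label{l:occ}
Let $f^*$ be regular. Let $J\subset[\kappa(0),\infty)$ be an interval of length at least $1$,
and let $g\ge0$ satisfy $g(\zeta)\asymp g(\zeta')$ for $\zeta,\zeta'\in J$ with
$|\zeta-\zeta'|\le1$. Then, for $0\le s\le t$,
\[
\int_s^tT_{s,s'}\Big(\frac{(g\one_J)(\bar\xi(s',\cdot))}{\chi}\,\varphi^*(s',\cdot)\Big)ds'
\lesssim\varphi^*(s,\cdot)\int_Jg .
\]
\end{lemma}

\begin{proof}
Let $Y^*$ be defined like $Y$, with $\varphi^*$ in place of $v$. Its drift is also at most
$1/y$. It suffices to show that, for $\zeta\ge\kappa(0)$ and any starting point,
\[
\E\int\one\{\bar\xi(s',Y^*_{s'})\in[\zeta,\zeta+1]\}\,\frac{ds'}{\chi(Y^*_{s'})}\lesssim1 .
\]
We first omit the factor $1/\chi$. Consider the first time at which the level lies in
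$[\zeta,\zeta+1]$. By \eqref{e:level}, \eqref{e:level2} and Bessel domination, a time $\sigma$
later the level is at least $\zeta+\sigma/C-C-C|\bb_\sigma|$, where $\bb_0=0$. The
probability that this is at most $\zeta+1$ is integrable in $\sigma$.

The factor $1/\chi$ matters only when $Y^*\le1$. Then $\bar\xi=\kappa(s')$, which confines
$s'$ to an interval of bounded length. Since $\varphi^*$ is regular and $V$ is bounded, for
$\sigma\le1$ we have
\[
\E_{s,y}\big(1/Y^*_{s+\sigma};\ Y^*_{s+\sigma}\le1\big)
\lesssim\bE_y\big(1/|\bb_\sigma|\ \big|\ |\bb_\sigma|\le1\big)\lesssim\sigma^{-1/2}.
\]
Here the last conditional expectation is largest at $y=0$, because the density of
$|\bb_\sigma|$ under $\bP_y$ relative to $\bP_0$ is increasing. Integrating in $\sigma$ and
using the Markov property completes the proof.
\end{proof}

\subsection{The scale $R$}

For $\zeta\ge0$, let $\cR(\zeta)$ be the smallest $R\ge1$ such that either $R^2\ge\zeta$ or
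the interval $[\zeta-R^2,\zeta+R^2]$ has mass at least $1/R$. Put $R(s):=\cR(\kappa(s))$.

\begin{lemma}\label{l:scale}
\begin{enumerate}
\item[(i)] $\cR^2$ is $1$-Lipschitz, $\cR(\zeta)\to\infty$, and $\sum_k\cR(k)^{-4}<\infty$.
\item[(ii)] For large $\zeta$, the mass of $[\zeta-\cR^2,\zeta+\cR^2]$ is at most $1/\cR$,
with equality if $\cR^2<\zeta$.
\item[(iii)] $\cH<\infty$ if and only if $\E(m\log\cR(\log m);m\ge1)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R$ meets the requirement at $\zeta$, then $(R^2+|\zeta-\zeta'|)^{1/2}$ meets it at
$\zeta'$. This is the Lipschitz property. Since $\ell(\infty)=0$, we have $\cR\to\infty$, and
(ii) follows from the continuity of $\ell$. By Markov's inequality and Fubini's theorem, the
set $\{\cR\le R\}$ has Lebesgue measure at most $R^2+2R^3\ell(0)$. Hence
$\int\cR^{-4}<\infty$, which gives (i).

By \eqref{e:q}, the interval $[k-1,k+1]$ has mass $\gtrsim\pi_k$ for $k\ge1$. Hence
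$\cR(k)\lesssim1+1/\pi_k$. In the other direction,
$\pi_k\log(1/\pi_k)\le\pi_k\log\cR(k)^4+\cR(k)^{-4}$. These two bounds and (i) give (iii).
\end{proof}

Combining the lemma with \eqref{e:level} and \eqref{e:level2}, we obtain for every $\eps>0$
\begin{equation}\label{e:R}
|R(s)^2-R(s')^2|\lesssim1+|s-s'|,\qquad R(s)^2\lesssim1+s,\qquad
\sum_kR(\eps k)^{-4}<\infty .
\end{equation}

\begin{lemma}\label{l:conf}
As $s\to\infty$, $P(Y_s>R(s)^{1.1})=O(R(s)^{-\infty})$.
\end{lemma}

\begin{proof}
Write $R=R(s)$ and $L=R^{1.05}$. If $L^2\ge s$, the claim follows from Bessel domination.
Otherwise, for large $s$, the interval $J:=[\kappa(s)-R^2,\kappa(s)+R^2]$ has mass $1/R$. Let
$s_\pm:=s\pm C_0R^2$, where $C_0$ is so large that $\kappa(s_-)\le\kappa(s)-R^2$ and
$\kappa(s_+)\ge\kappa(s)+2R^2$. For $\sigma\in[s_-,s_+]$ put
\[
\Theta(\sigma):=\frac{\hat v(\sigma,2L)}{\hat v(\sigma,L)}
\exp\Big(-\int_{s_-}^\sigma\big(V(\sigma',2L)-V(\sigma',L)\big)d\sigma'\Big)\le1 .
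\]

We claim that $\Theta(\sigma_*)\le e^{-L/(CR)}$ for some $\sigma_*$. If
$v(\sigma,2L)\le e^{cL/2}v(\sigma,L)$ for some $\sigma$, then the first factor is at most
$e^{-cL/2}$ there, and we are done. If not, then at each time $\sigma'$ the integrand is at
least the mass of $[\xi(\sigma',L)-cL/2,\xi(\sigma',L)]$. By \eqref{e:level}, this interval
sweeps across $J$ and covers each point of $J$ for a time $\gtrsim L$. So we can take
$\sigma_*=s_+$.

Now put
$\Psi(\sigma):=\hat v(\sigma,L)\exp\int_{s_-}^\sigma(\rho-V(\sigma',L))d\sigma'$. Restricting
the Feynman--Kac formula for $\hat v(s_-,0)$ to paths which stay below $L$ gives
$\Psi(\sigma)\le2\hat v(s_-,0)$ for all $\sigma\in[s_-,s_+]$. Next, start $|\bb|$ from $3L$ at
time $s_-$. Let $\vartheta$ be the minimum of $\sigma_*$ and the hitting time of $2L$. Then
\[
\hat v(s_-,3L)\le\bE\big(\Psi(\vartheta)\Theta(\vartheta)\big)
\le2\hat v(s_-,0)\big(\Theta(\sigma_*)+\bP(\vartheta<\sigma_*)\big)
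\le e^{-R^{0.05}/C}\,\hat v(s_-,0).
\]
The function $y\hat v=ve^{-cy}$ is log-concave, and $\hat v(s_-,1)\gtrsim\hat v(s_-,0)$.
Therefore $\int_{3L}^\infty y^2\hat v(s_-,y)dy=O(R^{-\infty})\hat v(s_-,1)$. Since
$y^2\check n\hat v$ is a probability density with $\check n$ and $\hat v$ non-increasing, we
have $\check n(s_-,1)\hat v(s_-,1)\le3$. Thus $P(Y_{s_-}>3L)=O(R^{-\infty})$. Bessel
domination on $[s_-,s]$ finishes the proof.
\end{proof}

\subsection{Sharp asymptotics over short times}

\begin{lemma}\label{l:short}
Let $t$ be large, $R=R(t)$, $\rho_t:=\rho-\ell(\kappa(t))$ and $0\le\tau\le\sqrt R$.
\begin{enumerate}
\item[(i)] For $y\le2R^{1/4}$ we have $\check n(t,y)\asymp a(t)$ and
$\hat v(t,y)\asymp v(t,1)$. For bounded Borel $f$, $\langle f\rangle_t/a(t)\to\nu(f)$.
\item[(ii)] $a(t)\asymp e^{\rho_t\tau}a(t-\tau)$, and $a(t+\sigma)/a(t)\to e^{\rho\sigma}$
locally uniformly in $\sigma$.
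\item[(iii)] $R^{-4}\lesssim a(t)v(t,1)\lesssim1$.
\item[(iv)] If $|f_0|\le\chi$ and $\nu(f_0)=0$, then
$|T_{t-\tau,t}f_0|\lesssim e^{\rho_t\tau}h\,\Gamma_\tau$, where
\[ \Gamma_\tau(y):=(1+\tau)^{-2}\big(1+y/\sqrt{1+\tau}\big)^{-5}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
If $|s-t|\le R$ and $e^{-R}\le y\le R$, then $|\xi(s,y)-\kappa(t)|\lesssim R$. Hence
$|V(s,y)-\ell(\kappa(t))|\le1/R$ there. From a starting point $y\le R/2$, the expected time
that $|\bb|$ spends outside $[e^{-R},R]$ before time $\sqrt R$ is $O(e^{-2R})$. Consider a
time interval of length $\tau$ within distance $R$ of $t$, run in either direction. Since $V$
is bounded, for bounded $G$ and $y\le R/2$ we get
\begin{multline}\label{e:short}
e^{\rho\tau}\bE_y\big(G(|\bb_\tau|)e^{-\int V}\big)\\
=e^{\rho_t\tau}\Big(\bE_yG(|\bb_\tau|)+O(\tau/R)\,\bE_y|G|(|\bb_\tau|)
+O(e^{-R})\|G\|_\infty\Big).
\end{multline}

Apply this to \eqref{e:forward} with $\tau=\sqrt R$ and $G=\check n(t-\tau,\cdot)$. We have
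$\bE_0G\gtrsim\tau^{-3/2}\|G\|_\infty$, so (B2) gives
\[
1\ge\check n(t,y)/\check n(t,0)\ge e^{-y^2/2\sqrt R}-o(1),\qquad y\le2R^{1/4}.
\]
The same argument applies to $\hat v$. By dominated convergence,
$a(t)\sim\check n(t,0)/c^2$, and (i) follows. For (ii), use \eqref{e:short} with $y=0$,
together with the last display at time $t-\tau$, noting that $R(t-\tau)\sim R$. For (iii),
Lemma \ref{l:conf} gives
\[
\tfrac12\le P(Y_t\le R^{1.1})\le R^{3.3}\,\check n(t,0)\hat v(t,0),
\]
while $\check n(t,1)\hat v(t,1)\le3$.

For (iv), note that $|\hat f_0(z)|\le e^{-cz}$ and that $\hat f_0(|\cdot|)$ has integral zero
over $\R^3$. For $\tau\ge1$, the Gaussian kernel $p_\tau$ satisfies
\[
|p_\tau(\mathbf y-\mathbf z)|\lesssim\sqrt\tau\,(1+|\mathbf z|)^5\,\Gamma_\tau(|\mathbf y|),
\qquad
|p_\tau(\mathbf y-\mathbf z)-p_\tau(\mathbf y)|\lesssim(1+|\mathbf z|)^6\,
\Gamma_\tau(|\mathbf y|),
\]
the second bound by the mean value theorem. Thus
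$\bE_y|\hat f_0|\lesssim\sqrt\tau\,\Gamma_\tau(y)$ and
$|\bE_y\hat f_0|\lesssim\Gamma_\tau(y)$. So \eqref{e:short} proves (iv) for $\tau\ge1$ and
$y\le R/2$. If $\tau\le1$ or $y\ge R/2$, it is enough to use
$\bE_ye^{-c|\bb_\tau|}\le e^{C\tau-cy}$.
\end{proof}

\section{Proof of Theorem \ref{t:main} -- Concentration}\label{s:conc}

A sequence $(t_i,f_i,f_i^*)$ is \emph{admissible} if $\sum_iR(t_i)^{-5}<\infty$ and the
following holds for large $i$, with constants independent of $i$. Dropping the index and
writing $R=R(t)$, the function $f^*$ is regular and
\[
|f|\le f^*\le R^5v(t,\cdot),\qquad \langle f^*\rangle_t\le R^{1/100},\qquad
\langle f\rangle_t=O(1).
\]

\begin{proposition}\label{p:conc}
Suppose that an admissible sequence satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $f_i\le0$.
\item[(B)] $f_i=f_0/a(t_i)$, where $|f_0|\le\chi$ and $\nu(f_0)=0$.
\item[(C)] $\cH<\infty$ and $\langle f_i^*\rangle_{t_i}=O(1)$.
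\item[(D)] $\sum_iR(t_i)^{-1/5}<\infty$.
\end{enumerate}
Then $\limsup_i\big(N_{t_i}(f_i)-W\langle f_i\rangle_{t_i}\big)\le0$ almost surely.
\end{proposition}

Throughout this section we fix $\eta>0$ and take $i$ large. Constants may depend on $\eta$
and on the sequence.

\subsection{The time window}

Let $s_0$ be the largest $s\le t$ with $t-s\ge R(s)^{5/2}$, and put $R_0:=R(s_0)$. Then
$s_0\to\infty$ as $t\to\infty$, and $t-s_0=R_0^{5/2}$. By this definition and \eqref{e:R},
\begin{equation}\label{e:win}
R(s)\ge(t-s)^{2/5},\qquad R(s)\gtrsim R^{4/5}\qquad\text{for }s\in[s_0,t].
\end{equation}
In particular, anything which is $O(R_0^{-\infty})$ is summable in $i$. We claim that
\begin{equation}\label{e:mass}
\ell(\kappa(s_0)-R_0^2)-\ell(\kappa(s))\lesssim(R^2+t-s)^{-1/5},\qquad s\in[s_0,t].
\end{equation}
Indeed, as $s'$ ranges over the times in the window with $t-s'\in[2^j,2^{j+1}]$, the level
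$\kappa(s')$ ranges over an interval of length $O(2^j)$ on which $\cR\ge2^{2j/5}$. By Lemma
\ref{l:scale}(ii), this interval is covered by $O(2^{j/5})$ intervals of mass at most
$2^{-2j/5}$. Its mass is therefore $O(2^{-j/5})$. The times with $t-s'\le R^2/C$ contribute
at most $1/R$ in total, and $[\kappa(s_0)-R_0^2,\kappa(s_0)]$ contributes at most $1/R_0$.
Summing gives \eqref{e:mass}.

Let $\Lambda:=R_0^{3/2}$ and call $[s_0,t]\times(0,\Lambda)$ the \emph{strip}. In the strip,
$\bar\xi$ takes values in $J:=[\kappa(s_0)-C\Lambda,\kappa(t)]$. As
$\Lambda\lesssim s_0^{3/4}$, we have there $(s,\bar y)\in\cS$ and
$\bar v\le e^{-s_0/C}=O(R_0^{-\infty})$. By Lemma \ref{l:conf} and Bessel domination,
\begin{equation}\label{e:exit}
P\Big(\sup_{[s_0,t]}Y\ge\Lambda\Big)=O(R_0^{-\infty}).
\end{equation}
Put $g(\zeta):=\ell(\zeta-6\log R)-\ell(\zeta)$. By \eqref{e:q}, for $\zeta\in J$,
\begin{equation}\label{e:g}
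q(\zeta)+q(\zeta-6\log R)+\E\big(m(1\wedge mR^6e^{-\zeta});\ 2\le m\le e^\zeta\big)
\lesssim g(\zeta).
\end{equation}
By \eqref{e:mass}, for $s\in[s_0,t]$,
\begin{equation}\label{e:gint}
\int_{\kappa(s_0)-C\Lambda}^{\kappa(s)}g\lesssim(R^2+t-s)^{-1/5}\log R .
\end{equation}

Finally, let $\varphi(s,\cdot):=T_{s,t}f$ and $\varphi^*(s,\cdot):=T_{s,t}f^*$. Define
$\varphi^e$ like $\varphi^*$, but keeping only the paths which visit $[\Lambda,\infty)$ during
$[s,t]$. Then $|\varphi|,\varphi^e\le\varphi^*\le R^5v$. By \eqref{e:exit},
$\langle\varphi^e(s,\cdot)\rangle_s=O(R_0^{-\infty})$ for $s\in[s_0,t]$.

\subsection{Truncation of the offspring numbers}

\begin{lemma}\label{l:jumps}
Under any of (A)--(D), almost surely for all large $i$, every branching event $(s,y,m)$ in
the strip satisfies
\[ m\bar v\le1,\qquad m\varphi^e\le\eta,\qquad m\varphi^*\le R^{1/4},\qquad m\varphi\le\eta . \]
\end{lemma}

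\begin{proof}
Use \eqref{e:tail} and Lemma \ref{l:occ} with $\varphi^*=v$. They show that the set of all
triples with $(s,\bar y)\in\cS$ and $m\bar v>1$ has $I\lesssim\int q<\infty$. This proves the
first inequality. By Markov's inequality, the triples violating the second one have
$I\lesssim\int_{s_0}^t\langle\varphi^e\rangle_s\,ds=O(R_0^{-\infty})$.

The last two inequalities can fail only if $m\bar v>R^{-6}$. We discard two classes of such
triples.
\begin{itemize}
\item Those with $t-s\ge R^{60}$. By \eqref{e:tail} and \eqref{e:g},
$P(m\bar v>R^{-6})\lesssim R^6\bar v\,g(\bar\xi)$. Lemma \ref{l:occ} and \eqref{e:gint} then
give $I\lesssim R^{-6}\log R$, which is summable in $i$.
\item Those with $t-s\le R^{60}$ and $y>R(s)^{3/2}$. By Markov's inequality, Lemma
\ref{l:conf} and \eqref{e:win}, they have $I=O(R^{-\infty})$.
\end{itemize}
So we may assume that
\begin{equation}\label{e:near}
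R^{-6}<m\bar v\le1,\qquad t-s\le R^{60},\qquad \bar y\le R(s)^{3/2}\le R^{60}.
\end{equation}

For $\delta>0$, consider the following sets of triples with $(s,\bar y)\in\cS$:
\[
\cE_1:=\{m>\delta\,\bar y^{1+1/300}\,n(s,\bar y)\},\qquad
\cE_2:=\{m>\delta\,\bar y\,n(s,\bar y),\ y\le\cR(\log m)^2\}.
\]
Integrating first in $s$ and using \eqref{e:lac}, we get
\[
I(\cE_1)\lesssim\frac{\mu_1}{\delta}\int_0^\infty\bar y^{-1-1/300}dy<\infty,\qquad
I(\cE_2)\lesssim\frac1\delta\,\E\big(m(1+\log\cR(\log m));\ m\ge1\big).
\]
Thus $\cE_1$ contains finitely many branching events. By Lemma \ref{l:scale}(iii), so does
$\cE_2$ when $\cH<\infty$. Below, $\delta$ is chosen small enough in terms of $\eta$.

If $m\varphi^*>R^{1/4}$, then \eqref{e:point} gives
$m\gtrsim R^{0.24}\,\bar y\,n(s,\bar y)$. By \eqref{e:near}, the triple lies in $\cE_1$. This
proves the third inequality. For the fourth we treat the four cases in turn.

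(A) Here $\varphi\le0$, and there is nothing to prove.

(B) Let $\tau:=(t-s)\wedge\sqrt R$. By Lemma \ref{l:short},
$|\varphi(t-\tau,\cdot)|\lesssim h\Gamma_\tau/a(t-\tau)$. If $\tau=t-s$, this gives
\[ |\varphi(s,y)|\,\bar y\,n(s,\bar y)\lesssim\bar y^3\Gamma_\tau(y)\lesssim1/\bar y . \]
If $\tau=\sqrt R$, apply \eqref{e:point} to the regular function $h\Gamma_\tau/a(t-\tau)$ at
time $t-\tau$. This gives
\[
|\varphi(s,y)|\,\bar y\,n(s,\bar y)\lesssim\int z^2\Gamma_\tau(z)\,dz
\lesssim R^{-1/4}\le\bar y^{-1/240}.
\]
In both cases $m\varphi>\eta$ puts the triple in $\cE_1$.

(C) By \eqref{e:near}, \eqref{e:level} and \eqref{e:win}, we have
$|\log m-\kappa(s)|\lesssim R(s)^{3/2}$. Hence $\cR(\log m)^2\ge R(s)^2/2\ge y$. By
\eqref{e:point}, $m\varphi>\eta$ puts the triple in $\cE_2$.

(D) By \eqref{e:g}, $P(\eta/\varphi^*<m\le1/\bar v)\lesssim\varphi^*g(\bar\xi)$. By Lemma
\ref{l:occ} and \eqref{e:gint}, these triples have
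$I\lesssim\langle f^*\rangle_tR^{-2/5}\log R\lesssim R^{-1/5}$, which is summable.
\end{proof}

\subsection{Proof of Proposition \ref{p:conc}}\label{ss:conc}

\emph{Step 1: a supersolution.} Let $\theta:=(\log R)/(60\eta)$ and
$U:=R^{1/10}(g\one_J)(\bar\xi)/\chi$. Define
\[
\varphi_1(s,\cdot):=\int_s^tT_{s,s'}(U\varphi^*)\,ds',\qquad
w:=\theta(\varphi+\varphi^e)+\varphi_1 .
\]
By Lemma \ref{l:occ} and \eqref{e:gint}, $0\le\varphi_1\le R^{-1/4}\varphi^*$. In the strip we
therefore have $|w|\le3\theta\varphi^*\le R^6v\le\frac12$, and, in the integrated (mild)
sense,
\begin{equation}\label{e:w}
(\partial_s+\cL+\beta-V)w=-U\varphi^* .
\end{equation}
Also $w(t,\cdot)=\theta f$ on $(0,\Lambda)$, $w(s,0)=0$ and $w(s,\Lambda)\ge0$.

Let $K:=\min\{1/\bar v,\ (\log R)/(20w^+)\}$. We define a process $\tilde N$ on $[s_0,t]$ as
follows. It starts from the particles of $N_{s_0}$ below $\Lambda$. Particles are removed when
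they reach $\Lambda$, and offspring numbers $m>K(s,y)$ are replaced by $0$. The bounds of
Lemma \ref{l:jumps} imply $mw\le2\theta\eta+1\le(\log R)/20$. So almost surely, for large $i$,
no replacement occurs.

The branching term of $\tilde N$ is $\mathcal N(w):=r\big(\E(1+w)^{m\one\{m\le K\}}-1-w\big)$.
It satisfies
\[
\mathcal N(w)-(\beta-V)w=w\big(V-r\E(m;m>K)\big)+r\E\big((1+w)^m-1-mw;\ m\le K\big).
\]
We bound the first term on the right from above. If $w\ge0$, then $V\le\omega(\bar v)$ and
$K\le1/\bar v$, so by \eqref{e:tail} the term is at most $Cw\,q(\bar\xi)$. If $w<0$, then
$K=1/\bar v$, and
\[
\omega(\bar v)-V=\int_{\bar\xi}^{\xi}q\lesssim q(\bar\xi)\,\bar v/v\lesssim q(\bar\xi)/\chi .
\]
By \eqref{e:tail} again, the term is then at most $C|w|q(\bar\xi)/\chi$.

For the second term we use
\[ (1+w)^m-1-mw\le m|w|\,(1\wedge m|w|)\,e^{mw^+}\,\one\{m\ge2\}. \]
By \eqref{e:g}, the second term is at most $CR^{1/20}|w|g(\bar\xi)$. The sum of the two terms
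is thus at most $C\theta R^{1/20}\varphi^*g(\bar\xi)/\chi\le U\varphi^*$. In view of
\eqref{e:w}, we conclude that $(\partial_s+\cL)w+\mathcal N(w)\le0$ in the strip.

The expectation of $\prod_{y\in\tilde N_t}(1+\theta f(y))$, as a function of the starting time
and position, is the minimal non-negative solution of the integral equation obtained by
conditioning on the first branching event. We have just shown that $1+w$ is a supersolution
of this equation. Hence
\begin{equation}\label{e:super}
\E_x\Big(\prod_{y\in\tilde N_t}(1+\theta f(y))\,\Big|\,\F_{s_0}\Big)
\le\exp\tilde N_{s_0}(w(s_0,\cdot)).
\end{equation}

\emph{Step 2: reduction to time $s_0$.} By \eqref{e:super}, Markov's inequality and the
Borel--Cantelli lemma, almost surely for large $i$,
\[ \tilde N_t\big(\log(1+\theta f)\big)\le\tilde N_{s_0}(w(s_0,\cdot))+5\log R . \]
Since $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$, this gives
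\[
\tilde N_t(f)\le\tilde N_{s_0}\big(\varphi+\varphi^e+R^{-1/4}\varphi^*\big)
+\theta\tilde N_t(f^2)+300\eta .
\]
Let $L:=R_0^{1.1}$ and consider the following four quantities:
\begin{itemize}
\item $\theta\tilde N_t(f^2)$;
\item $N_{s_0}(\varphi^e)$;
\item $R^5N_{s_0}(v\one_{(L,\infty)})$;
\item the contribution to $N_t(f^*)$ of the particles whose path visits $[\Lambda,\infty)$
during $[s_0,t]$.
\end{itemize}
For each of them the bound in Lemma \ref{l:mto} is $O(R_0^{-\infty})$. For the first this is
because $f^*=O(R_0^{-\infty})$ on $(0,\Lambda)$. For the others it follows from
\eqref{e:exit} and Lemma \ref{l:conf}. So all four tend to $0$ almost surely, and
\begin{equation}\label{e:red}
N_t(f)\le N_{s_0}\big((\varphi+R^{-1/4}\varphi^*)\one_{(0,L]}\big)+300\eta+o(1).
\end{equation}
In particular $N_{s_0}(v\one_{(L,\infty)})\to0$, while $v(s_0,L)\to0$. Comparing $v$ with
$-\log(1-v)$, we obtain
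\begin{equation}\label{e:toW}
N_{s_0}(v\one_{(0,L]})\to W\qquad\text{almost surely.}
\end{equation}

\emph{Step 3: forgetting the starting point.} Put $\phi:=f/v(t,\cdot)$ and
$\phi^*:=f^*/v(t,\cdot)\le R^5$. Then $\varphi(s_0,y)=v(s_0,y)\E_{s_0,y}\phi(Y_t)$.

Let $y,y'\le L$. Run the spine from $(s_0,y')$. With the same Brownian motion, run a second
copy from $(s_0,y)$, adding the drift $(y'-y)/(t-s_0)$ until the two copies meet. The drift of
the spine is non-increasing in space, by Lemma \ref{l:v}(ii). Hence the copies meet by time
$t$, and they coincide from then on. By Girsanov's theorem,
\[ \E_{s_0,y}\phi(Y_t)=\E_{s_0,y'}\big(\mathcal Z\phi(Y_t)\big), \]
where $\mathcal Z$ is the stochastic exponential of a martingale with quadratic variation at
most $L^2/(t-s_0)=R_0^{-0.3}$. Gaussian tail bounds give
$\E(|\mathcal Z-1|;|\mathcal Z-1|>R_0^{-0.1})=O(R_0^{-\infty})$. Thus
\[
\big|\E_{s_0,y}\phi(Y_t)-\E_{s_0,y'}\phi(Y_t)\big|
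\le R_0^{-0.1}\,\E_{s_0,y'}\phi^*(Y_t)+O(R_0^{-\infty}),
\]
and the same holds with $\phi^*$ in place of $\phi$.

Average over $y'$ with the law of $Y_{s_0}$. By Lemma \ref{l:conf}, the values $y'>L$
contribute $O(R_0^{-\infty})$. Since $R_0^{-0.1}R^{1/100}\to0$, we get, uniformly in $y\le L$,
\[
\frac{\varphi(s_0,y)}{v(s_0,y)}=\langle f\rangle_t+o(1),\qquad
\frac{\varphi^*(s_0,y)}{v(s_0,y)}\lesssim R^{1/100}.
\]
With \eqref{e:red} and \eqref{e:toW}, this shows that
$\limsup_i(N_t(f)-W\langle f\rangle_t)\le300\eta$. As $\eta$ is arbitrary, the proposition
follows. \qed

\section{Proof of Theorem \ref{t:main} -- Almost Sure Convergence}\label{s:as}

All statements of the theorem are trivial off $\cA$, so we work on $\cA$, where $W>0$. The
ratio property of $a$ was proved in Lemma \ref{l:short}(ii).

\subsection{Convergence along lattices}

By Lemma \ref{l:short}(iii), $\chi/a(t)\lesssim R(t)^4v(t,\cdot)$. So for $|f|\le\chi$, the
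triples $(t,f/a(t),\chi/a(t))$ form an admissible sequence along any lattice $\eps\N$, by
\eqref{e:R}. We apply Proposition \ref{p:conc} in case (A) to $-\chi$, and in case (B) to
small multiples of $\pm(f-\nu(f)\chi/\nu(\chi))$. Put
\[ \Xi_t:=\frac{N_t(\chi)}{\nu(\chi)a(t)} . \]
For each Borel $f$ with $|f|\le C\chi$ we obtain that, almost surely along $\eps\N$,
\begin{equation}\label{e:lattice}
\liminf\Xi_t\ge W,\qquad N_t(f)/a(t)-\nu(f)\Xi_t\to0 .
\end{equation}
If $\cH<\infty$, case (C) gives in addition $\Xi_t\to W$ along $\eps\N$.

Every sequence of times tending to infinity has a subsequence satisfying (D). Applying that
case to $\pm f$, we get, as $t\to\infty$ through the reals,
\begin{equation}\label{e:prob}
N_t(f)/a(t)\to\nu(f)W\quad\text{in probability, whenever }|f|\le C\chi .
\end{equation}

\subsection{The full limit}

Fix $\eps\in(0,1)$ and a continuous function $\psi:(0,\infty)\to[0,1]$. For the process
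started from one particle, let $S^+$ and $S^-$ be the supremum and the infimum of
$N_\sigma(\psi)$ over $\sigma\in[\eps,2\eps]$. Let $Z$ be the number of particles born by time
$2\eps$ when absorption is ignored, including the initial one. Then $S^\pm\le Z$ and
$\E Z<\infty$.

A particle alive during $[\eps,2\eps]$ has an ancestor which is not absorbed by time $\eps$.
Conditioning on the genealogical tree, we therefore get
\begin{equation}\label{e:S}
\E_y(S^\pm;Z>k)\le C_\eps\,\chi(y)\,\E(Z;Z>k),\qquad k\ge0 .
\end{equation}
In particular $\psi_\eps^\pm(y):=\E_yS^\pm\le C_\eps\chi(y)$. As $\eps\to0$, these functions
converge boundedly and pointwise to $\psi$.

For $t\in\eps\N$, let $(S_y^\pm,Z_y)$, $y\in N_t$, be the corresponding variables for the
families of the particles alive at time $t$. They are independent given $\F_t$. The function
$a$ grows geometrically along the lattice, and $\E Z<\infty$. Hence
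\[ \sum_{t\in\eps\N}\Big(a(t)P(Z>a(t))+\frac{\E(Z^2;Z\le a(t))}{a(t)}\Big)<\infty . \]
By Lemma \ref{l:mto}, the series remains almost surely finite when its terms are multiplied
by $|N_t|/a(t)$. We now use Chebyshev's inequality and the conditional Borel--Cantelli lemma.
They show that eventually $Z_y\le a(t)$ for all $y\in N_t$, and that the sum of the variables
$S_y^\pm\one\{Z_y\le a(t)\}$ differs from its conditional mean by $o(a(t))$. By \eqref{e:S},
this conditional mean is $N_t(\psi_\eps^\pm)+o(N_t(\chi))$.

Combining this with \eqref{e:lattice}, we find that almost surely on $\cA$, as $t\to\infty$
in $\eps\N$ and uniformly in $t'\in[t+\eps,t+2\eps]$,
\begin{equation}\label{e:interp}
\big(\nu(\psi_\eps^-)-o(1)\big)\Xi_t\le\frac{N_{t'}(\psi)}{a(t)}
\le\big(\nu(\psi_\eps^+)+o(1)\big)\Xi_t .
\end{equation}
Divide by the same bounds for $\psi\equiv1$ and let $\eps\to0$. This gives
$N_t(\psi)/|N_t|\to\nu(\psi)$. Using a countable convergence-determining family of functions
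$\psi$, we obtain (a).

Taking $\psi\equiv1$ in \eqref{e:interp} and using Lemma \ref{l:short}(ii), we get
$\liminf|N_t|/a(t)\ge W$. If $\cH<\infty$, we get in the same way $|N_t|/a(t)\to W$. Together
with (a) and the Portmanteau theorem, this proves (c).

For (b), apply \eqref{e:prob} to the indicator of $B\cap[\delta,\infty)$. By (a), the ratio
$N_t((0,\delta))/N_t(\chi)$ converges to $\nu((0,\delta))/\nu(\chi)$, which is small with
$\delta$. So $N_t(B)/a(t)\to\nu(B)W$ in probability. Passing to an almost surely convergent
subsequence shows that $\liminf|N_t|/a(t)\le W$.

\subsection{Divergence when the entropy is infinite}

Assume that $\cH=\infty$. We consider pairs of integers $(k,j)$ with
$1\le j\le R(k)^{1/200}$. Let $B_j:=[j,j+1)$. By Lemma \ref{l:short}(i),
$\langle\one_{B_j}\rangle_k\asymp a(k)je^{-cj}$. Put
\[
f:=-\frac{\one_{B_j}}{\langle\one_{B_j}\rangle_k},\qquad
f^*:=\frac{h\one_{(0,j+1)}}{h(j)\langle\one_{B_j}\rangle_k}.
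\]
By Lemma \ref{l:short}, $\langle f^*\rangle_k\lesssim j$ and $f^*\lesssim R(k)^4v(k,\cdot)$. So
the triples $(k,f,f^*)$ form an admissible sequence. By case (A) of Proposition \ref{p:conc},
almost surely on $\cA$, for all large $k$ and all such $j$,
\begin{equation}\label{e:many}
N_k(B_j)\gtrsim Wa(k)je^{-cj}.
\end{equation}

Fix $A\ge1$ and put $x_{k,j}:=a(k)j^2e^{-cj}$. Call a branching event $(s,y,m)$ \emph{large}
if, for one of our pairs, $s\in[k,k+1)$, $y\in B_j$ and $m\ge Ax_{k,j}$.

\emph{There are infinitely many large events.} A particle in $B_j$ at time $k$ produces a
large event before time $k+1$ with probability $\gtrsim P(m\ge Ax_{k,j})$. By \eqref{e:many},
the conditional probability given $\F_k$ of a large event in $[k,k+1)$ is eventually
$\gtrsim1\wedge W\Sigma_k$, where
\[ \Sigma_k:=\sum_{j\le R(k)^{1/200}}\frac{x_{k,j}}{j}\,P(m\ge Ax_{k,j}). \]
Given a large value of $m$ and $j\le\frac12\cR(\log m)^{1/200}$, let $k$ be the largest
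integer with $Ax_{k,j}\le m$. Then $x_{k,j}\asymp m/A$. By Lemma \ref{l:short}(iii),
\[ |\kappa(k)-\log m|\lesssim j+\log R(k)+\log A . \]
Since $\cR^2$ is Lipschitz, it follows that $R(k)\sim\cR(\log m)$ as $m\to\infty$. In
particular $j\le R(k)^{1/200}$. Summing over these $j$ and using Lemma \ref{l:scale}(iii), we
get for some $m_0$
\[ \sum_k\Sigma_k\gtrsim A^{-1}\,\E\big(m\log\cR(\log m);\ m\ge m_0\big)=\infty . \]
The conditional Borel--Cantelli lemma now gives infinitely many large events, almost surely
on $\cA$.

\emph{The effect of a large event.} Let $(s,y,m)$ be a large event with $k$ large. Put
$t:=s+j^2$ and $R:=R(t)$, so that $R\sim R(k)$. Let $u$ be given by \eqref{e:mckean} with the
constant initial value $u_0=1-e^{-1/(Aa(t))}$. For $\tau\le j^2$, Lemma \ref{l:short}(iii)
gives
\[ u(\tau,\cdot)\le u_0e^{\beta j^2}\le e^{-\kappa(t)+R^2}, \]
and so $\omega(u)\le\ell(\kappa(t))+1/R$. For $y\in B_j$ we have
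$\bE_y(1/h(|\bb_{j^2}|))\gtrsim j^{-3}$. By the Feynman--Kac formula, \eqref{e:bessel} and
Lemma \ref{l:short}(ii),
\[
m\,u(j^2,y)\gtrsim Aa(k)j^2e^{-cj}\cdot\frac{e^{\rho_tj^2}h(j)j^{-3}}{Aa(t)}\gtrsim1 ,
\]
with constants independent of $A$. Counting only the descendants of this event, we get
\[
\E_x\big(e^{-|N_t|/(Aa(t))}\,\big|\,\F_s\big)\le(1-u(j^2,y))^m\le e^{-1/C}.
\]
So there is a $\delta>0$, independent of $A$, such that $|N_t|\ge\delta Aa(t)$ with
conditional probability at least $\delta$.

The times of the large events are stopping times, and on $\cA$ they tend to infinity. By
L\'evy's zero--one law, $\limsup|N_t|/a(t)\ge\delta A$ almost surely on $\cA$. Since $A$ is
arbitrary, the upper limit is infinite.

Finally, suppose that $|N_t|/a'(t)$ converges almost surely to a finite limit which is
positive with positive probability. By (b), $a(t)/a'(t)$ then converges to a constant in
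$(0,\infty)$. This contradicts what we have just proved, and (d) follows. \qed

\section{Proof of Corollary \ref{c:KS}}\label{s:KS}

By \eqref{e:q}, $\E(m\log^+m)<\infty$ if and only if $\int_0^\infty\ell<\infty$. By
\eqref{e:bessel},
\[ \E_y|N_\tau|=h(y)e^{\rho\tau}\,\bE_y\big(1/h(|\bb_\tau|)\big). \]
The quantity $\tau^{3/2}\bE_y(1/h(|\bb_\tau|))$ is bounded, and it converges as
$\tau\to\infty$ to a positive constant independent of $y$.

Suppose first that $\int_0^\infty\ell=\infty$. For every $s>0$, the Markov property gives
\[
\limsup_{t\to\infty}\frac{a(t)}{\E_x|N_t|}\lesssim
\int n(0,y)h(y)\,\bE_y\Big(e^{-\int_0^sV(\sigma,|\bb_\sigma|)d\sigma}\Big)dy .
\]
For $y\ge1$ we have $V(\sigma,y)\ge\ell(C+C\sigma)$, and $\bb$ is transient. So the right
side tends to $0$ as $s\to\infty$. By Theorem \ref{t:main}(b), $|N_t|/\E_x|N_t|\to0$ in
probability.

Suppose now that $\int_0^\infty\ell<\infty$. Put $Z_t:=|N_t|/\E_x|N_t|$ and fix $\theta>0$.
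Let $u$ be given by \eqref{e:mckean} with $u_0=1-e^{-\theta/\E_x|N_t|}$. For $t\ge1$ and
$0\le s\le t$,
\[
u(t-s,y)\le u_0\,\E_y|N_{t-s}|\le b_\theta(s,y):=1\wedge C\theta(1+h(y))e^{-\rho s/2}.
\]
Conditioned on $X_t>0$, the process $X$ has drift at most $1/y$, by (B1). It is therefore
dominated by $|\bb|$, and the Feynman--Kac formula yields
\[
1-\E_xe^{-\theta Z_t}=u(t,x)\ge u_0\,\E_x|N_t|\;
\bE_x\exp\Big(-\int_0^\infty\omega\big(b_\theta(s,|\bb_s|)\big)ds\Big).
\]
Since $|\bb_s|=o(s)$ and $\int_0^\infty\ell<\infty$, the integral is almost surely finite,
and it tends to $0$ with $\theta$. Also $u_0\E_x|N_t|\to\theta$ as $t\to\infty$. Hence
\[
\lim_{\theta\to0}\ \limsup_{t\to\infty}\ \E_x\Big(Z_t-\frac{1-e^{-\theta Z_t}}{\theta}\Big)=0 .
\]
The variable in brackets is non-negative, and it is at least $Z_t/2$ when $Z_t\ge2/\theta$.
So $Z_t$ is uniformly integrable along every sequence $t\to\infty$.

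As $\E_xZ_t=1$, Theorem \ref{t:main}(b) now forces $\E_xW<\infty$ and
$a(t)/\E_x|N_t|\to1/\E_xW$. Consequently $N_t(B)/\E_x|N_t|\to\nu(B)W/\E_xW$ in $L^1$, for
every Borel set $B$. The asymptotics of the mean give $\E_x(Z_t\,|\,\F_s)\to D_s$ as
$t\to\infty$. Thus $D_s=\E_x(W\,|\,\F_s)/\E_xW$, and so $D_\infty=W/\E_xW$, which is positive
on $\cA$. Finally, $\cH<\infty$ by Lemma \ref{l:scale}(iii), so \eqref{e:kesten} follows from
Theorem \ref{t:main}(c). \qed

\end{document}
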